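# A Lorentzian proof of the linear trace Harnack equation for the Ricci flow

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

Hamilton [H] discovered a matrix Harnack inequality for the Ricci flow

$$\partial_t g_{ij}=-2R_{ij}.\tag{1.1}$$

Chow and Hamilton [CH] generalized its trace to symmetric 2-tensors solving the Lichnerowicz heat equation

$$\partial_t h_{ij}=\Delta_Lh_{ij}:=\Delta h_{ij}+2R_{pijq}h^{pq}-R_i^ph_{pj}-R_j^ph_{ip}.\tag{1.2}$$

**Theorem A (Chow–Hamilton).** *Let $(M^n,g(t))$, $0\le t<T$, be a complete solution of (1.1) with bounded nonnegative curvature operator. Let $h\ge0$ solve (1.2), and put $H=g^{ij}h_{ij}$. Then for $t>0$ and every vector $X$,*

$$Z:=\operatorname{div}\operatorname{div}h+Rc\cdot h+2\operatorname{div}h\,(X)+h(X,X)+\frac H{2t}\ge0.$$

Chow and Chu [CC1], [CC2] interpreted these inequalities on the space-time $\tilde M=M\times[0,T)$. Put $x^0=t$. The indices $i,j,k,l,p,q$ will run from $1$ to $n$, and $a,b,c,d$ from $0$ to $n$. Their degenerate metric is $\tilde g^{ij}=g^{ij}$, $\tilde g^{a0}=0$, and their torsion-free connection $\tilde\nabla$ is

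$$\tilde\Gamma^k_{ij}=\Gamma^k_{ij},\qquad \tilde\Gamma^0_{ab}=0,\qquad \tilde\Gamma^k_{i0}=-R^k_i,\qquad \tilde\Gamma^k_{00}=-\tfrac12\nabla^kR.$$

Indices on $\tilde M$ are raised with $\tilde g$. For every torsion-free connection we use the conventions $[\nabla_a,\nabla_b]\theta_c=-R^d_{abc}\theta_d$ and $R_{bc}=R^a_{abc}$, and the upper index of the curvature is lowered to the last position. By [CC1, Corollary 2.3], Hamilton's inequality contains the following statement.

**Theorem B (Hamilton).** *Let $g(t)$ be as in Theorem A, and let $Y=\partial_t+X$ with $X$ tangent to $M$. Then*

$$g_{ql}\tilde R^l_{pab}Y^aY^b+\frac1{2t}R_{pq}\ \ge\ 0$$

*as a quadratic form in $p,q$.*

Likewise $Z=\tilde h(Y,Y)+H/2t$, where $\tilde h$ is the symmetric tensor

$$\tilde h_{ij}=h_{ij},\qquad \tilde h_{0j}=(\operatorname{div}h)_j,\qquad \tilde h_{00}=\operatorname{div}\operatorname{div}h+Rc\cdot h.$$

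The central result of [CC2], stated there as Proposition 2.3, is that $\tilde h$ obeys the same equation as $h$.

**Theorem C (Chow–Chu).** *Let $g$ and $h$ be any smooth solutions of (1.1) and (1.2), and let $\tilde\Delta=\tilde g^{ab}\tilde\nabla_a\tilde\nabla_b$. Then*

$$\partial_t\tilde h_{ab}=\tilde\Delta_L\tilde h_{ab}:=\tilde\Delta\tilde h_{ab}+2\tilde R^q_{pab}h^p_q-\tilde R_a^c\tilde h_{cb}-\tilde R_b^c\tilde h_{ac}.\tag{1.3}$$

*Equivalently,*

$$\tilde\nabla_0\tilde h_{ab}=\tilde\Delta\tilde h_{ab}+2\tilde R^q_{pab}h^p_q.\tag{1.4}$$

Two proofs are given in [CC2]. One matches the evolution equations of $\tilde h_{0j}$ and $\tilde h_{00}$, computed in [CH], against the curvature components computed in [CC1]. The other varies the connection, component by component, along a family of flows, and then passes to approximating Riemannian metrics.

The proof given here needs no approximation, no family of flows, and no time component of the curvature or of equation (1.3). The connection $\tilde\nabla$ descends from an exact Lorentzian steady gradient soliton of dimension $n+2$, on which $\tilde h$ is the unique extension of $h$ with zero weighted divergence. The weighted Lichnerowicz Laplacian of a soliton preserves this condition. So $\tilde\Delta_L\tilde h-\partial_t\tilde h$ is the divergence-free extension of $\Delta_Lh-\partial_th=0$, and it vanishes.

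The ingredients have earlier sources. The Lorentzian soliton is Tseytlin's [T, §§2–4], found in the study of sigma models, and so is the idea of obtaining its non-spatial equations from a Bianchi identity. The passage from a metric with a parallel null field to a degenerate metric with a connection goes back to [E] and [DBKP]. Approximate Ricci-flat and soliton metrics on space-time appear in [P, §6] and [CT]. The divergence identity for $\tilde h$ was noticed in [CC2, Lemma 2.2], and Chow and Knopf [CK] used its analogue for the curvature to derive the evolution of that tensor. Lemma 3.1 is known for Riemannian solitons; see [De, Theorem 2.1]. What we add is the identification of Tseytlin's soliton with the Chow–Chu space-time, and the resulting proof by uniqueness. We prove each of these ingredients below.

Section 2 constructs the soliton, and section 3 proves Theorem C. The remaining sections are applications. In section 4 we recover the other three theorems of [CC2], numbered 3.1, 4.2 and 5.1 there. In section 5 we deduce Theorem A from Theorems B and C.

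## 2 The space-time connection and a Lorentzian soliton

In this section we realize $\tilde\nabla$ as a quotient of a Levi-Civita connection. With section 4 in mind, we allow the modified flow

$$\partial_tg_{ij}=-2R_{ij}+\nabla_iV_j+\nabla_jV_i,\tag{2.1}$$

where $V$ is any time-dependent 1-form. Theorem C needs only $V=0$. The connection attached to (2.1) in [CC2] is

$$\begin{gathered}\tilde\Gamma^k_{ij}=\Gamma^k_{ij},\qquad \tilde\Gamma^0_{ab}=0,\qquad \tilde\Gamma^k_{i0}=-R^k_i+\nabla_iV^k,\\ \tilde\Gamma^k_{00}=g^{kl}\partial_tV_l-\tfrac12\nabla^k(R+|V|^2).\end{gathered}\tag{2.2}$$

Let $G$ be the symmetric tensor on $\tilde M$ with

$$G_{ij}=g_{ij},\qquad G_{i0}=V_i,\qquad G_{00}=R+|V|^2.$$

On $\hat M=\tilde M\times\mathbb R$, with last coordinate $u$, define the Lorentzian metric

$$\hat g=G+dt\otimes du+du\otimes dt.$$

Greek indices run over all $n+2$ coordinates. Pairing with the coordinate fields shows that the gradients of the coordinates are

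$$\hat\nabla x^i=g^{ij}(\partial_j-V_j\partial_u),\qquad \hat\nabla t=\partial_u,\qquad \hat\nabla u=\partial_t-V^i\partial_i-R\,\partial_u.\tag{2.3}$$

In particular $\hat g^{ab}=\tilde g^{ab}$ and $|\hat\nabla u|^2=-R$.

**Lemma 2.1** *The field $\partial_u$ is parallel, and $\hat\Gamma^c_{ab}=\tilde\Gamma^c_{ab}$.*

PROOF. The coefficients of $\hat g$ do not depend on $u$, and the $\hat g_{u\alpha}$ are constant. So every Christoffel symbol of the first kind with an index $u$ is zero. Hence $\partial_u$ is parallel, and

$$\hat\Gamma^c_{ab}=\tfrac12\tilde g^{cd}(\partial_aG_{bd}+\partial_bG_{ad}-\partial_dG_{ab}).$$

This is (2.2): the mixed symbol is $\frac12g^{kl}(\partial_tg_{il}+\nabla_iV_l-\nabla_lV_i)=-R^k_i+\nabla_iV^k$, and the others can be read off. ∎

We identify covariant tensors on $\tilde M$ with their pullbacks to $\hat M$. These are the tensors that are independent of $u$ and vanish when $\partial_u$ is put in any slot. Lemma 2.1 gives the following dictionary.

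* On such tensors $\hat\nabla=\tilde\nabla$, and traces with $\hat g$ are spatial traces with $g$.
* Since $\partial_u$ is parallel, $\hat R_{\alpha\beta\gamma\delta}$, $\widehat{Rc}$ and $\hat\nabla^2u$ are tensors on $\tilde M$. Moreover $\hat R^d_{abc}=\tilde R^d_{abc}$ and $\widehat{Rc}=\widetilde{Rc}$.
* Since $\tilde\Gamma^0_{ab}=0$ and $\tilde\Gamma^k_{ij}=\Gamma^k_{ij}$, taking spatial components turns $\tilde\nabla$ and its curvature and Ricci tensors into those of $g$.

Let $D_\alpha=\hat\nabla_\alpha-(\hat\nabla_\alpha u)$, where the second term acts by multiplication. The *weighted divergence* of a symmetric 2-tensor $S$ is $(\delta S)_\beta=D^\alpha S_{\alpha\beta}$. If $S$ is a tensor on $\tilde M$, then so is $\delta S$, and (2.3) gives

$$(\delta S)_b=g^{ij}\tilde\nabla_iS_{jb}+V^iS_{ib}-S_{0b}.\tag{2.4}$$

**Lemma 2.2** *Every time-dependent symmetric 2-tensor $h$ on $M$ has exactly one symmetric extension $S$ to $\tilde M$ with $\delta S=0$. The extension of $0$ is $0$. If $V=0$, the extension of $h$ is $\tilde h$.*

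PROOF. By (2.4), the equation $\delta S=0$ says

$$S_{0j}=(\operatorname{div}h)_j+V^ih_{ij},\qquad S_{00}=g^{ij}\big(\nabla_iS_{0j}-\tilde\Gamma^p_{i0}h_{jp}\big)+V^iS_{0i},$$

where $S_{0j}$ is differentiated as a 1-form on $M$. The first formula determines $S_{0j}$, and the second then determines $S_{00}$. For $V=0$ they are the definition of $\tilde h$. ∎

For a 1-form $\theta$ on $\tilde M$, write $(K\theta)_{ab}=\tilde\nabla_a\theta_b+\tilde\nabla_b\theta_a$.

**Proposition 2.3** *The metric $\hat g$ is a steady gradient soliton:*

$$\widehat{Rc}+\hat\nabla^2u=0.$$

PROOF. The 1-form dual to $\partial_t$ is $du+\omega$, where $\omega=V+(R+|V|^2)\,dt$. Therefore

$$\partial_tG=\mathcal L_{\partial_t}\hat g=2\hat\nabla^2u+K\omega.\tag{2.5}$$

Comparing spatial components with (2.1) gives $\hat\nabla_i\hat\nabla_ju=-R_{ij}$. So $E=\widehat{Rc}+\hat\nabla^2u$ is an extension of $0$. Also $\hat R=R$ and $\hat\Delta u=-R$.

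The contracted Bianchi identity and the formula $\hat\nabla^\alpha\hat\nabla_\alpha\hat\nabla_\beta u=\hat\nabla_\beta\hat\Delta u+\hat R_{\alpha\beta}\hat\nabla^\alpha u$ give

$$\delta E=\tfrac12\,d\big(\hat R+2\hat\Delta u-|\hat\nabla u|^2\big)=\tfrac12\,d(R-2R+R)=0.$$

By Lemma 2.2, $E=0$. ∎

## 3 The evolution of the linear trace Harnack quadratic

In this section we prove Theorem C. The weighted Lichnerowicz Laplacian of $\hat g$ acts on symmetric 2-tensors by

$$LS=D^\alpha\hat\nabla_\alpha S+2B,\qquad B_{\alpha\gamma}=\hat R_{\beta\alpha\gamma\nu}S^{\beta\nu}.$$

We need one property of it, which holds on every steady gradient soliton.

**Lemma 3.1** *If $\delta S=0$, then $\delta(LS)=0$.*

We first deduce the theorem.

**Proof of Theorem C.** Take $V=0$, so that $\hat\nabla u=\partial_t-R\,\partial_u$. By the dictionary, $L\tilde h$ is the symmetric tensor on $\tilde M$ given by

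$$(L\tilde h)_{ab}=\tilde\Delta\tilde h_{ab}-\tilde\nabla_0\tilde h_{ab}+2\tilde R^q_{pab}h^p_q.$$

Proposition 2.3 gives $\tilde\Gamma^c_{a0}=\hat\nabla_a\hat\nabla^cu=-\tilde R^c_a$, whence

$$\tilde\nabla_0\tilde h_{ab}=\partial_t\tilde h_{ab}+\tilde R^c_a\tilde h_{cb}+\tilde R^c_b\tilde h_{ac}.$$

Thus $L\tilde h=\tilde\Delta_L\tilde h-\partial_t\tilde h$, and both (1.3) and (1.4) say that $L\tilde h=0$.

The spatial part of $L\tilde h$ is $\Delta_Lh-\partial_th=0$. Since $\delta\tilde h=0$, Lemma 3.1 gives $\delta(L\tilde h)=0$. Hence $L\tilde h=0$ by Lemma 2.2. ∎

**Proof of Lemma 3.1.** We omit the hats. By the second Bianchi identity and the soliton equation,

$$\nabla^\nu R_{\alpha\beta\gamma\nu}=\nabla_\alpha R_{\beta\gamma}-\nabla_\beta R_{\alpha\gamma}=R_{\alpha\beta\gamma\nu}\nabla^\nu u.$$

So the curvature tensor has zero weighted divergence, in every slot by its symmetries. Consequently

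$$D^\alpha B_{\alpha\gamma}=R_{\beta\alpha\gamma\nu}\nabla^\alpha S^{\beta\nu}.\tag{3.1}$$

Commuting two derivatives gives

$$D^\beta\nabla_\alpha S_{\beta\gamma}=\nabla_\alpha(\delta S)_\gamma+(R_\alpha^\beta+\nabla_\alpha\nabla^\beta u)S_{\beta\gamma}-B_{\alpha\gamma}=-B_{\alpha\gamma}.\tag{3.2}$$

Finally, $[D_\beta,D_\alpha]=[\nabla_\beta,\nabla_\alpha]$ because the Hessian of $u$ is symmetric. When this commutator is applied to $\nabla^\alpha S^\beta{}_\gamma$, the two Ricci terms cancel. Using (3.2) and (3.1), we obtain

$$D^\beta D^\alpha\nabla_\alpha S_{\beta\gamma}=D^\alpha D^\beta\nabla_\alpha S_{\beta\gamma}-R_{\beta\alpha\gamma\nu}\nabla^\alpha S^{\beta\nu}=-2D^\alpha B_{\alpha\gamma}.$$

This says that $\delta(LS)=0$. ∎

**Remark.** The argument is local. When $h$ is not assumed to solve (1.2), it shows that $(\partial_t-\tilde\Delta_L)\tilde h$ is the divergence-free extension of $(\partial_t-\Delta_L)h$.

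## 4 The modified Ricci flow and its linearization

In this section we obtain the variation formulas of [CC2] from those of the Levi-Civita connection of $\hat g$. The view of $\tilde h$ as the variation of a space-time metric is taken from [CC2, §6].

Since $dt$ is parallel, every function $\phi$ on $\tilde M$ satisfies

$$K(\phi\,dt)=d\phi\otimes dt+dt\otimes d\phi.\tag{4.1}$$

**Lemma 4.1** *Let a solution $(g,V)$ of (2.1) depend smoothly on a parameter $s$. Suppose that $\partial_sG=S+K(\phi\,dt)$ at $s=0$. Then at $s=0$,*

$$\partial_s\tilde g^{ab}=-\tilde g^{ac}\tilde g^{bd}S_{cd},\qquad \partial_s\tilde\Gamma^c_{ab}=\tfrac12\tilde g^{cd}\big(\tilde\nabla_aS_{bd}+\tilde\nabla_bS_{ad}-\tilde\nabla_dS_{ab}\big).\tag{4.2}$$

PROOF. With $\partial_sG$ in place of $S$, these are the usual variation formulas for $\hat g^{ab}$ and $\hat\Gamma^c_{ab}$. The term (4.1) adds $2(\tilde\nabla_a\tilde\nabla_b\phi)\,\partial_dt$ to the parenthesis. As $\tilde g^{cd}\partial_dt=0$, it changes neither formula. ∎

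**Theorem 4.2** ([CC2, Theorem 3.1]) *Let $g$ solve (2.1), and let $\tilde V$ be any 1-form on $\tilde M$ with spatial part $V$. Then (4.2) holds with $\partial_t$ in place of $\partial_s$ and with $S=-2\widetilde{Rc}+K\tilde V$.*

PROOF. By (2.5) and Proposition 2.3,

$$\partial_tG=-2\widetilde{Rc}+K\omega.\tag{4.3}$$

The difference $\omega-\tilde V$ is a multiple of $dt$. Apply Lemma 4.1 to the time translates of $(g,V)$. ∎

Now let $g(t,s)$ be a smooth family of solutions of (2.1) in which $V$ is DeTurck's field [D],

$$W^k=g^{ij}(t,s)\big(\Gamma^k_{ij}(t,s)-\Gamma^k_{ij}(t,0)\big).$$

Denote $\partial_s|_{s=0}$ by a prime, and put $h=g'$. At $s=0$ we have $W=0$. The standard variation formulas on $M$ show that $h$ solves (1.2) and that

$$\begin{gathered}W'=\operatorname{div}h-\tfrac12\nabla H,\qquad R'=\operatorname{div}\operatorname{div}h-\Delta H-Rc\cdot h,\\ \partial_tH=\Delta H+2Rc\cdot h.\end{gathered}\tag{4.4}$$

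**Theorem 4.3** ([CC2, Theorems 4.2 and 5.1]) *At $s=0$, the formulas (4.2) hold with $S=\tilde h$. Moreover, if $\tilde W=W+(\operatorname{div}W)\,dt$, then*

$$\big(-2\widetilde{Rc}+K\tilde W\big)'=\tilde\Delta_L\tilde h.$$

PROOF. By (4.4), $G'_{i0}=W_i'=\tilde h_{i0}-\frac12\partial_iH$ and $G'_{00}=R'=\tilde h_{00}-\partial_tH$. In other words,

$$G'=\tilde h-\tfrac12K(H\,dt),$$

and Lemma 4.1 gives the first claim. Next, (4.3) can be written

$$-2\widetilde{Rc}+K\tilde W=\partial_tG+K\big((\operatorname{div}W-R-|W|^2)\,dt\big).$$

By (4.1), the map $\phi\mapsto K(\phi\,dt)$ commutes with $\partial_s$ and $\partial_t$. So the $s$-derivative of the right side is

$$\partial_t\tilde h+K\big((\operatorname{div}W'-R'-\tfrac12\partial_tH)\,dt\big).$$

The coefficient of $dt$ vanishes by (4.4), and $\partial_t\tilde h=\tilde\Delta_L\tilde h$ by Theorem C. ∎

## 5 The linear trace Harnack inequality

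Theorem A is quoted rather than proved in [CC2]. In this section we derive it from (1.4). The scheme is the maximum principle argument of [CH], applied to the minimum of $Z$ as in [NT1].

**Proof of Theorem A.** Since $\partial_tRc=\Delta_LRc$ and $\Delta_Lg=0$, the tensor $g+2t\,Rc\ge g$ solves (1.2). Adding a small multiple of it to $h$, we may assume $h\ge\varepsilon g$. Then $P=\min_XZ$ is smooth for $t>0$, and $t^2P$ extends smoothly by zero to $t=0$. We claim that

$$(\partial_t-\Delta)(t^2P)\ge0.\tag{5.1}$$

Fix a point with $t>0$. Extend the minimizing vector $X$ to a local field with $\nabla_iX^j=R_i^j+\frac1{2t}\delta_i^j$ at that point, and put $Y=\partial_t+X$. All covariant derivatives of $Y$ are spatial, because $dt$ is parallel. At the point,

$$\tilde\nabla_iY=\frac1{2t}\partial_i,\qquad \tilde h(Y,\partial_i)=0.$$

Together with $\delta\tilde h=0$, the second equation gives

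$$g^{ij}(\tilde\nabla_i\tilde h)(\partial_j,Y)=\tilde h(\partial_t,Y)=\tilde h(Y,Y)=P-\frac H{2t}.$$

Hence, by (1.4) and the product rule,

$$(\partial_t-\Delta)\big[\tilde h(Y,Y)\big]=2h^p_q\tilde R^q_{pab}Y^aY^b-\frac2t\Big(P-\frac H{2t}\Big)-\frac H{2t^2}.$$

Add $(\partial_t-\Delta)\frac H{2t}=\frac1tRc\cdot h-\frac H{2t^2}$ and apply Theorem B:

$$(\partial_t-\Delta)Z=2h^{pq}\Big(g_{ql}\tilde R^l_{pab}Y^aY^b+\frac{R_{pq}}{2t}\Big)-\frac2tP\ \ge\ -\frac2tP.$$

The function $Z-P\ge0$ vanishes at the point, so $(\partial_t-\Delta)P\ge(\partial_t-\Delta)Z$ there. This proves (5.1). If $M$ is closed, the maximum principle gives $P\ge0$.

If $M$ is noncompact, we also need a growth bound. Move the time origin forward by an amount that is afterwards sent to zero. It then suffices to work on $[0,T_1]$, with the solution defined on a larger open interval where all derivatives of the curvature are bounded [S].

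The function $H>0$ solves $\partial_tH=\Delta H+qH$ with $q=2Rc\cdot h/H$ bounded. Moser's Harnack inequality [M], applied in exponential charts, gives $H(x,t)\le CH(y,t+r^2)$ whenever $d(x,y)\le r\le r_0$. Let $\rho$ be the distance to a fixed point. Iterating $O(1+\rho^2)$ times along a geodesic to that point yields $|h|\le H\le Ce^{C\rho^2}$ on a neighborhood of $[0,T_1]$. Interior estimates for (1.2) give bounds of the same form for $\nabla h$ and $\nabla^2h$, and therefore for $t^2P$.

We now use [NT2, Theorem 1.2]: if the metrics $g(t)$ are complete, nonincreasing and uniformly equivalent, then a smooth subsolution $f$ of the heat equation with $f(\cdot,0)\le0$ stays nonpositive, provided $\int_0^{T_1}\!\int_Me^{-A\rho^2}f_+^2<\infty$ for some $A$. Here $Rc$ is bounded and nonnegative, so the metrics qualify and volume grows at most polynomially. The theorem applies to $f=-t^2P$ and gives $P\ge0$. ∎
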